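\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\title{Motivic decompositions for arbitrary central simple Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{blank}[thm]{}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\N}{N}

\begin{document}
\maketitle

\begin{abstract}
Let $X(J)$ be the variety of traceless rank one elements of a central simple Jordan algebra $J$. MacDonald decomposed its motive modulo 2 when $J$ is reduced and the characteristic is 0. We give an integral decomposition for every $J$ of degree at least 3, in every characteristic other than 2. We then find all indecomposable summands modulo every prime. For special algebras they are determined by the underlying division algebra and the decomposition of a single quadric.
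\end{abstract}

A reduced simple Jordan algebra $J$ of degree $n\geq 3$ is given by an $r$-fold Pfister form $\phi$, with $r\leq 3$, and an $n$-dimensional quadratic form $b$. Let $R^r$ be the Rost motive of $\phi$, and let $F^r_n$ be Vishik's higher form, a motivic summand of the quadric $\phi\otimes b=0$. MacDonald proved the following.

\begin{thm}\cite{Mac09}\label{old}
If $J$ is reduced and the base field has characteristic 0, then modulo 2 the motive of $X(J)$ is the sum of $F^r_n$ and explicit Tate twists of $R^r$.
\end{thm}

His proof uses a birational map from a quadric, defined by a rank one idempotent. A non-reduced algebra has no such idempotent. We will remove the restrictions on the algebra, the coefficients and the characteristic.

Let $k$ be a field of characteristic not 2. A central simple Jordan $k$-algebra of degree $n\geq3$ is either an Albert algebra ($r=3$), or $\Sym(A,\sigma)$ for an orthogonal ($r=0$), unitary ($r=1$) or symplectic ($r=2$) involution $\sigma$. In the latter cases write $A=M_m(D)$, with $D$ a division algebra apart from two degenerate cases described in Section \ref{jordan}. Put $d=\deg D$ and $e=n/m$, so that $J$ is reduced exactly when $e=1$. Let $S$ be the Severi--Brauer variety of $D$, viewed over $k$.

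We write $[a]=1+t+\dots+t^{a-1}$, and $u\cdot M=\bigoplus_i M\{i\}^{\oplus u_i}$ for a polynomial $u=\sum u_it^i$. Put $\mu=0$ if $r=0$, and for $r=1,2$ put
\[
\mu=t^{1-r}\sum_{0\leq i<j<m}\mu_{i+j},\qquad
\mu_s=\begin{cases} t^{ds}[d] & s<m-1,\\ t^{ds}[d-1] & s=m-1,\\ t^{ds-1}[d] & s>m-1.\end{cases}
\]

\begin{thm}\label{A}
The following hold with integer coefficients.
\begin{enumerate}
\item If $r\leq 2$, there is a motive $F(J)$ with $\M(X(J))\cong F(J)\oplus\mu\cdot\M(S)$. If $J$ is reduced, then $F(J)\cong F^r_n$.
\item If $J$ is a reduced Albert algebra, then $\M(X(J))\cong F^3_3\oplus\bigoplus_{i=1}^{11}R^3\{i\}$.
\item If $J$ is an Albert division algebra, then $\M(X(J))\cong F\oplus\bigoplus_{i=1}^3R\{i\}$, where $F$ and $R$ have Poincar\'e polynomials $(1+t^7)(1+t^4+t^8)$ and $(1+t^3)(1+t^4+t^8)$. Both are indecomposable if the 3-fold Pfister form of $J$ is anisotropic.
\end{enumerate}
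\end{thm}

For reduced $J$ and $r=1,2$ we have $\M(S)=R^r$, so this contains Thm.\ \ref{old}. Our main result decomposes $F(J)$ completely. Let $L$ be the function field of the variety of all rank one elements. Then $J_L$ is reduced, and so defines a motive $F^r_n$ over $L$. Number its Tate motives $0,1,\dots,2\lfloor n/2\rfloor-1$ by increasing twist. (For $r=0$ a tie in the middle is broken as in \ref{supports}.) The indecomposable summands of $F^r_n$ modulo 2 define a partition $\cP_L$ of this set.

\begin{thm}\label{B}
Suppose that $r\leq2$, that $D$ is a division algebra, and that $e$ is a power of 2. Let $\cP$ be the finest partition whose classes are unions of classes of $\cP_L$ and also unions of the intervals $I_i=\{ei,\dots,ei+e-1\}$. Then, with integer coefficients,
\[
\M(X(J))\cong\bigoplus_{\Sigma\in\cP}F_\Sigma\ \oplus\ \mu\cdot\M(S),
\]
where the motives $F_\Sigma$ and $\M(S)$ are indecomposable, even modulo 2.
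\end{thm}

The Poincar\'e polynomial of $F_\Sigma$ is given in (\ref{poincare}). The condition on $e$ is automatic for $r=0,2$. For unitary algebras of arbitrary index, Thm.\ \ref{unitary} gives the complete decomposition modulo every prime, and decides which families of summands lift to $\Z$. In that case we do not single out one complete integral decomposition. The dependence on $\cP_L$ cannot be avoided, since every smooth quadric of positive dimension is some $X(J)$.

\begin{blank}\textbf{Earlier decompositions.}
The reduced case $r=1$ was also studied by Krashen \cite{Kr07}, Semenov and Zainoulline \cite{SZa10}, and Karpenko \cite{Ka12}. Karpenko and Merkurjev treated the reduced case $r=2$ \cite{KM14}. The last two papers allow any characteristic, so the main novelty here is the non-reduced case.

For non-reduced special algebras, \cite{DQZ18} compares the motives of two such varieties by generic index reduction. When $m=1$ and $e$ is a power of 2, Karpenko proved that $X(J)$ is 2-incompressible \cite{Ka13b,Ka16}. Albert algebras from the first Tits construction were treated integrally in \cite{NSZ09}. Semenov and Zhykhovich \cite{SZh15} showed how to combine decompositions at different primes, and applied this to the $F_4$-variety of type $\{1\}$. We use their idea for Thm.\ \ref{A}(3), where the type is $\{4\}$.
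\end{blank}

\begin{blank}\textbf{Notational conventions.}
Motives are graded Chow motives \cite{EKM08}. They are integral unless stated otherwise, and $M/p$ is the reduction of $M$ modulo $p$. A bar denotes extension to a separable closure, and $P(M)$ is the Poincar\'e polynomial of $\overline M$. A cycle class over an extension field is \textit{rational} if it comes from $k$, and \textit{$L$-rational} if it comes from $L$. We put $X=X(J)$ and $\nu=\lfloor n/2\rfloor$.
\end{blank}

Section \ref{jordan} describes the algebras and their varieties. Section \ref{model} splits off $\mu\cdot\M(S)$ by comparing $X$ with another hyperplane section of the same variety. Section \ref{cycles} compares cycles over $k$ and over $L$, and Section \ref{motives} deduces the decompositions.

\section{Jordan algebras}\label{jordan}

We refer to \cite{KMRT98} for involutions and to \cite{Pe19} for Albert algebras.

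\begin{blank}\textbf{Special algebras.}
Let $J=\Sym(A,\sigma)$ and let $K$ be the centre of $A$. It is a quadratic \'etale algebra if $r=1$, and is $k$ otherwise. We have $d=e$ for $r=0,1$ and $d=2e$ for $r=2$. Sending a rank one element to the right ideal it generates identifies the variety $V=V_J$ of rank one elements with
\[
\SB(A)\quad(r=0),\qquad R_{K/k}\SB(A)\quad(r=1),\qquad \SB_2(A)\quad(r=2).
\]
These are forms of $\PP^{n-1}$, $\PP^{n-1}\times\PP^{n-1}$ and $\mathrm{Gr}(2,2n)$. The hyperplane section $X$ is the smooth divisor of isotropic ideals, and is projective homogeneous. Note that $V$ does not depend on $\sigma$. These definitions also make sense for $n\leq2$.

There are two degenerate cases. If $r=2$ and $A$ is split, we take $D=M_2(k)$; here $\M(X)$ is split. If $K=k\times k$, we take $D=D_0\times D_0^{op}$ with $D_0$ a division algebra. Here $X$ is a $\PP^{n-2}$-bundle over $\SB(M_m(D_0))$, and the complete decomposition $([n][n-1]/[e])\cdot\M(\SB(D_0))$ follows from \cite{Ka95}.

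If $e=1$, then $D$ is a composition algebra $C$ with norm form $\phi$. The involution $\sigma$ is adjoint to a hermitian form on $C^n$ whose quadratic form is $\phi\otimes b$. If $C$ is a division algebra and the hermitian form has Witt index $w$, then $\phi\otimes b$ has Witt index $2^rw$.
\end{blank}

\begin{blank}\textbf{Albert algebras.}
Here $X$ is the variety of parabolic subgroups of type $\{4\}$ in $\mathrm{Aut}(J)$. This is shown in \cite{Mac09} in characteristic 0, and we take it as the definition in general. We have $P(\M(X))=(1+t^4)[12]$.

A reduced Albert algebra is split if $\phi$ is isotropic. Otherwise $\phi\otimes b$ has Witt index $8w$, where $w\in\{0,1\}$ is the $k$-rank of $\mathrm{Aut}(J)$. If $w=1$, then $X$ is the variety of minimal parabolic subgroups.

A non-reduced Albert algebra is a division algebra. It remains so over extensions of degree prime to 3. Over a separable cubic extension it becomes isomorphic to its \textit{reduced model}, a reduced Albert algebra over $k$. We write $\phi$ and $b$ for the forms of the reduced model.
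\end{blank}

\section{The isotropic model}\label{model}

Let $r\leq2$. Choose an involution $\tau$ on $D$ of the same type as $\sigma$, and put $\Delta=\Sym(D,\tau)$, a Jordan algebra of degree $e$. The hermitian form $\sum_{i=0}^{m-1}\tau(x_i)y_{m-1-i}$ on $D^m$ defines a second divisor $X_0\subset V$. If $\sigma$ is adjoint to a form of maximal Witt index $\lfloor m/2\rfloor$, then $X\cong X_0$ for a suitable $\tau$. For $0\leq i<m$ put
\[
B_i=\begin{cases}\M(V_\Delta)\{2^rei\} & 2i<m-1,\\ \M(X(\Delta))\{2^rei\} & 2i=m-1,\\ \M(V_\Delta)\{2^rei-1\} & 2i>m-1.\end{cases}
\]

\begin{prop}\label{BB}
We have $\M(X_0)\cong\bigoplus_iB_i\oplus\mu\cdot\M(S)$. The motive $\M(V)$ is the sum of $\bigoplus_{i<m}\M(V_\Delta)\{2^rei\}$ and, if $r\geq1$, some twists of $\M(S)$.
\end{prop}

\begin{proof}
If $\mathbb G_m$ acts on a smooth projective variety, its motive is $\bigoplus\M(Z)\{n_Z\}$. Here $Z$ runs over the fixed components, and $n_Z$ counts the negative tangent weights along $Z$ \cite{Br05}. Let $\mathbb G_m$ act on the $i$th coordinate of $D^m$ with weight $2i-m+1$.

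The fixed locus in $V$ contains a copy $Z_{ii}$ of $V_\Delta$ for each $i$, with $n_Z=2^rei$. For $r=0$ this is everything. For $r=1,2$ there is also a piece $Z_{ij}\cong\SB(D)\times_K\SB(D^{op})$ for each $i<j$. Geometrically it parametrizes a line in the $i$th weight space together with a line in the $j$th. It is a $\PP^{d-1}$-bundle over $S$. Counting weights on $\PP^{n-1}\times\PP^{n-1}$ or $\mathrm{Gr}(2,2n)$ gives $n_Z=d(i+j)+1-r$.

The divisor $X_0$ is cut out by an invariant section of a line bundle which has weight $2(m-1-i-j)$ along $Z_{ij}$. So if $i+j\neq m-1$, then $Z_{ij}\subset X_0$, and $n_Z$ drops by one exactly when $i+j>m-1$. If $i+j=m-1$, then $n_Z$ is unchanged. In this case $X_0\cap Z_{ij}$ is $X(\Delta)$ for $i=j$, and for $i<j$ it is the incidence divisor, a $\PP^{d-2}$-bundle over $S$. Now apply the projective bundle formula.
\end{proof}

\begin{lem}\label{generate}
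For $r=1,2$, the $\CH(S)$-algebras $\CH(S\times V)$ and $\CH(S\times X)$ are generated by Chern classes of the tautological bundles on $S\times V$. In particular, the restriction $\CH(S\times V)\to\CH(S\times X)$ is surjective.
\end{lem}

\begin{proof}
Over $S$ the algebra $A$ becomes the endomorphism algebra of a vector bundle. So $S\times V$ is a fibre product of two projective bundles if $r=1$, and a Grassmann bundle if $r=2$. The fibres of $S\times X\to S$ are split point-hyperplane flag varieties or split symplectic Grassmannians. Their Chow rings are generated by the tautological Chern classes; see \cite[\S1]{BKT09} for the latter. The lemma follows from the localization sequence by noetherian induction on closed subsets of $S$.
\end{proof}

The next lemma plays the role of Karpenko's going-down argument \cite[\S4]{Ka10a}, but it needs no field extension and works over $\Z$.

\begin{lem}\label{transfer}
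Let $r=1,2$. With any coefficients, a motive $u\cdot\M(S)$ is a summand of $\M(X)$ if and only if it is a summand of $\M(X_0)$.
\end{lem}

\begin{proof}
Take correspondences $\alpha\in\CH(S\times X_0)$ and $\beta\in\CH(X_0\times S)$. By Lemma \ref{generate} they extend to $\tilde\alpha$ on $S\times V$ and $\tilde\beta$ on $V\times S$. The projection formula on $S\times V\times S$ gives
\[
\beta\circ\alpha=p_{13*}\bigl(p_{12}^*\tilde\alpha\cdot p_{23}^*\tilde\beta\cdot p_2^*[X_0]\bigr).
\]
Since $\Pic V\to\Pic\overline V$ is injective, $[X_0]=[X]$. Hence the restrictions of $\tilde\alpha$ and $\tilde\beta$ to $X$ have the same composite. Apply this to the entries of a split inclusion $u\cdot\M(S)\to\M(X_0)$ and of its retraction. The converse is symmetric.
\end{proof}

Prop.\ \ref{BB} and Lemma \ref{transfer} prove the first assertion of Thm.\ \ref{A}(1), with $P(F(J))=\sum_iP(B_i)$.

\section{Rational cycles}\label{cycles}

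In this section $r\leq2$, $D$ is a division algebra, and $e\geq2$ is a power of 2. Thus $n=2\nu$. Let $C$, $\phi$ and $b$ belong to the reduced algebra $J_L$, where $L=k(V)$. Then $C$ is a division algebra: for $r=1$ because $V$ is geometrically integral, and for $r=2$ because $A$ has index $\gcd(2,d)=2$ over $k(\SB_2(A))$.

\begin{blank}\label{numerical}\textbf{Numerical Chow rings.}
Choose $\Omega\supset L$ such that $C_\Omega$ is a division algebra and the hermitian form has Witt index $\nu$. For $r=0$, take an algebraic closure. For $r\geq1$, repeatedly pass to the function field of the anisotropic part of $\phi\otimes b$, as long as its dimension exceeds $2^r$. By the subform theorem $\phi$ stays anisotropic.

Let $\N(Y)$ be the quotient of $\CH(Y_\Omega)/2$ by the kernel of the degree pairing. Products, pull-backs and push-forwards descend to $\N$. This is a variant of the Chow rings modulo norms used in \cite{Ka12,KM14}. For $r\geq1$ it vanishes on any product with $\SB(C_\Omega)$, whose closed points have even degree. So, by Prop.\ \ref{BB} over $\Omega$, only Tate summands contribute to $\N$ for $V$, $V_\Delta$ and $X$. In particular, the K\"unneth formula holds for products of these varieties.

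Now $V_\Omega$ is the projective space of $C_\Omega^n$. Let $y$, of codimension $2^r$, be the class of a $C$-hyperplane. Let $l_i\in\N(X)$, for $i<\nu$, be the classes of a flag of isotropic $C$-subspaces, with $l_i$ of projective $C$-dimension $i$. General $C$-subspaces meet transversally, so the ranks in Prop.\ \ref{BB} give
\[
\N(V)=\F[y]/(y^n),\qquad \N(X)=\langle 1,y,\dots,y^{\nu-1},l_{\nu-1},\dots,l_0\rangle .
\]
On $X$ we have $yl_i=l_{i-1}$ and $y^\nu=0$. The last relation is standard for quadrics, and for $r\geq1$ it holds because the $l_i$ have odd codimension. The push-forward of $l_i$ to $V$ is $y^{n-1-i}$. Let $H\subset\N(X)$ be the subring generated by $y$. The degree map vanishes on $H$.
\end{blank}

We use the following facts from \cite{Ka95}; see also \cite[\S2]{Ka13a}. If $D$ is a division algebra of $p$-power degree $d$, then over its centre $\M(\SB(D))/p$ is indecomposable, and $\M(\SB(M_m(D)))=\bigoplus_{i<m}\M(\SB(D))\{di\}$. The rational classes modulo $p$ on $\SB(M_m(D))$ are the polynomials in $h^d$, where $h$ is the hyperplane class.

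\begin{prop}\label{powers}
Let $Y=V$ and $0\leq a<n$, or let $Y=X$ and $0\leq a<\nu$. Then $y^a\in\N(Y)$ is rational if and only if $e\mid a$.
\end{prop}

\begin{proof}
The submodule $D^{m-1}\subset D^m$ shows that $y^e$ is rational. Suppose that $y^a$ is the image of a cycle $\gamma$ over $k$, and that $e\nmid a$.

\textit{Case $r=1$:} The variety $Y_K$ is a projective bundle over $\SB(A)$, with tautological class $h_1+h_2$. So modulo 2, $\overline\gamma$ is a sum of terms $h_1^{ej}(h_1+h_2)^{2a-ej}$. It has odd degree on a $C$-subspace of projective dimension $a$, which is a form of $\PP^a\times\PP^a$. But each term has degree $\binom{2a-ej}{a}$ there. This is even by Lucas' theorem, because $2a-ej$ is divisible by a higher power of 2 than $a$.

\textit{Case $r=2$:} Consider flags of ideals of reduced dimensions 1 and 2, with the larger ideal in $Y$. They form a projective bundle over $\SB(A)$, with tautological class $h_1+h_2$ modulo 2. Here $h_1,h_2$ are the Chern roots of the dual tautological plane bundle. So $\overline\gamma$ pulls back to a sum of terms $h_1^{2ej}(h_1+h_2)^{4a-2ej}$. The degree of $\overline\gamma$ on $\mathrm{Gr}(2,2a+2)$ is the degree of $h_1\overline\gamma$ on the flag variety above it. This is the coefficient of $h_1^{2a}h_2^{2a}$ minus that of $h_1^{2a-1}h_2^{2a+1}$. Each term contributes
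\[
\binom{4a-2ej}{2a}-\binom{4a-2ej}{2a+1}\equiv\binom{2a-ej}{a}\equiv0\pmod 2,
\]
which is again a contradiction.

For $r=0$ the case $Y=V$ was recalled above, so let $Y=X$.

\textit{Case $r=0$, $a$ odd:} Let $Z$ be the variety of isotropic ideals of reduced dimension $a$, and $\mathcal T$ the tautological bundle on $\overline Z$. The incidence correspondence sends $y^a$ to $c_1(\mathcal T^*)$. So $c_1(\mathcal T^*)+2\lambda$ is rational for some Galois invariant $\lambda\in\Pic\overline Z$. The obstruction $\delta\in\mathrm{Br}(k)$ to the rationality of an invariant divisor class is the Tits algebra of its weight \cite{MT95}. Thus $\delta(c_1(\mathcal T^*))$ is the class of $A$, which has order 2.

However $\delta(2\lambda)=0$. If $a\leq\nu-2$, this is because $c_1(\mathcal T^*)$ generates $\Pic\overline Z$. If $a=\nu-1$, then $\nu$ is even, and twice any weight of $D_\nu$ lies in the root lattice. This is a contradiction.

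\textit{Case $r=0$, $a$ even:} Write $K_0(\overline V)=\Z[h]/(h^n)$, where now $h=1-[\mathcal O(-1)]$. By \cite[\S8]{Qu73}, the image of $K_0(V)$ is spanned by the classes $(1-h)^{2i}$ and $e(1-h)^{2i+1}$. Also $(2-h)^n\equiv h^n$ modulo $2e$, since $e\mid n$. Hence any polynomial $g$ representing a class in this image satisfies
\begin{equation}\label{symmetry}
g(2-h)\equiv g(h)\pmod{(2e,\,h^n)}.
\end{equation}

Let $c$ be the largest power of 2 dividing $a$. Then $c\geq2$, $4c\mid2e$, and $s=\nu-a$ is a positive multiple of $c$. Lift $\gamma$ to $K_0(X)$ using structure sheaves. On the split quadric the lift is $h^au(h)$, with $u(0)$ odd, plus a combination of classes of linear subspaces. Its push-forward to $V$ is therefore represented by
\[
g=h^af,\qquad f=h(2-h)u(h)+h^sv(h),\qquad v\in\Z[h].
\]
The binomial theorem gives $(2-h)^a\equiv h^a+2c(h^{a-1}+h^{a-2})$ modulo $4c$. Also $f(2-h)\equiv f(h)$ modulo 2. So, writing $f=\sum f_ih^i$, the coefficient of $h^a$ in $g(2-h)$ is
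\[
f(2)+2c(f_1+f_2)=2^sv(2)+2c(f_1+f_2)\pmod{4c}.
\]
Here $f_1$ is even. If $s\geq4$, then $4c\mid2^s$ and $f_2$ is odd. If $s=2$, then $c=2$ and $f_2\equiv1+v(0)$ modulo 2. In both cases the coefficient is $2c$ modulo $4c$. The coefficient of $h^a$ in $g(h)$ is zero, which contradicts (\ref{symmetry}).
\end{proof}

Let $Y$ be $X$ or $X\times X$, with $y$ taken on the first factor. Let $(V',n')$ be $(V,n)$ or $(V_\Delta,e)$, and write $\N(V')=\F[x]/(x^{n'})$. Put $z=x+y\in\N(V'\times Y)$.

\begin{lem}\label{expand}
\begin{enumerate}
\item Every class in $\N(V'\times Y)$ is uniquely $\sum_{i<n'}\gamma_iz^i$ with $\gamma_i\in\N(Y)$. It is rational if and only if all the $\gamma_i$ are.
\item Every $L$-rational class in $\N(Y)$ has the form $\sum_{i<e}\gamma_iy^i$ with all $\gamma_i$ rational.
\end{enumerate}
\end{lem}

\begin{proof}
The pairs of ideals $(I,I')$ with $\sigma(I)I'=0$ form a subvariety of $V\times V$ defined over $k$. Over $\Omega$ its fibres under both projections are $C$-hyperplanes, so its class is $y\times1+1\times y$. By restriction, $z$ is rational.

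The powers $z^i$ for $i<n'$ form a basis over $\N(Y)$, since the powers $x^i$ do. If $\gamma=\sum_{i\leq s}\gamma_iz^i$, then $\gamma_s$ is the push-forward of $z^{n'-1-s}\gamma$ to $Y$. Descending induction proves (1).

The restriction $\CH(V\times Y)\to\CH(Y_L)$ to the generic fibre is surjective, and on $\N$ it sets $x=0$. So by (1) an $L$-rational class is a polynomial in $y$ with rational coefficients. Since $y^e$ is rational, (2) follows.
\end{proof}

For the rest of this section, assume that $b$ is not hyperbolic if $r=0$. A correspondence $\beta$ acts on $\N(X)$ by $\beta^*(\gamma)=p_{1*}(\beta\cdot p_2^*\gamma)$. If $\beta$ is $L$-rational of codimension $\dim X-2^rc$ with $c\geq0$, then $\beta^*H\subset H$. For $r\geq1$ this holds by parity. For $r=0$ it holds because the class of a maximal linear subspace is not $L$-rational \cite[\S72]{EKM08}.

\begin{lem}\label{operators}
Let $\beta\in\N(X\times X)$ be rational of codimension $\dim X-2^rc$, where $0\leq c<e$, and let $j\geq0$.
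\begin{enumerate}
\item If $c=0$, then $\beta^*$ multiplies $y^{ej},\dots,y^{ej+e-1}$ by a common scalar.
\item We have $\beta^*(y^{ej+i})=0$ for $0\leq i<c$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply $\beta^*$ to the second factor of the rational class $y^{ej}z^{e-1}$ on $V_\Delta\times X$. As $e$ is a power of 2, the result is
\[
\gamma=\sum_{i<e}x^{e-1-i}\beta^*(y^{ej+i})\in\N(V_\Delta)\otimes H.
\]
Write $\gamma=\sum_{s<e}\gamma_sz^s$. Each $\gamma_s$ is a multiple of $y^{ej+e-1-c-s}$, and is rational by Lemma \ref{expand}. By Prop.\ \ref{powers} it vanishes unless $s=e-1-c$. Thus $\gamma=\varepsilon y^{ej}z^{e-1-c}$ for some $\varepsilon\in\F$. Comparing coefficients of $x^{e-1-i}$ gives both claims.
\end{proof}

\section{Motives}\label{motives}

Every motive below is a summand of a sum of twisted motives of projective homogeneous varieties over $k$ or $K$. Such motives satisfy Rost nilpotence: an endomorphism killed by a field extension is nilpotent. Modulo $p$ they have unique complete decompositions, and the indecomposable ones have local endomorphism rings. See \cite[\S8]{CGM05}, \cite[\S2]{Ka10b} and \cite[\S2]{Ka13a}.

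\begin{blank}\textbf{Changing the field and the coefficients.}
In each application the Galois group acts on the geometric Chow groups through a group $\langle\iota\rangle$ of order at most 2. Let $O$ be the image of $\End(M)$ in $\End(\overline M)$. By transfer, $O\otimes\mathbb Q$ consists of all graded $\iota$-equivariant endomorphisms. So it is a product of matrix algebras over $\mathbb Q$.

A summand of $M/p$ gives an idempotent in $O/p$. This lifts to $O_p=O\otimes\Z_p$, uniquely up to conjugacy. The \textit{character} of the summand is the pair $(P,T)$, where $P$ is the graded rank of the image of the lift and $T$ is the graded trace of $\iota$ on it.
\end{blank}

Part (1) of the next lemma is standard. Part (2) adapts \cite[\S3]{SZh15} to a nontrivial Galois action, and (3) follows \cite[\S2]{PSZ08}.

\begin{lem}\label{lift}
\begin{enumerate}
\item Let $k'/k$ be a separable extension of degree prime to $p$ which does not change $\langle\iota\rangle$. Then decompositions and isomorphisms modulo $p$ descend from $k'$ to $k$.
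\item For each prime $p$, let $M_p$ be a summand of $M/p$. There is a summand $M'$ of $M$ with $M'/p\cong M_p$ for all $p$ if and only if the $M_p$ all have the same character.
\item Suppose $M$ and $M'$ have trivial Galois action, and both split over one separable extension of degree dividing 6. If they are isomorphic modulo 2 and modulo 3, then $M\cong M'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By transfer, the rational correspondences modulo $p$ are the same over $k$ and $k'$. Apply nilpotence.

(2) Necessity is clear. Conversely, choose an idempotent $\epsilon\in O\otimes\mathbb Q$ with the given character, and lifts $\epsilon_p\in O_p$ for the $M_p$. Let $G$ be the product of the groups $\mathrm{SL}$ of the matrix factors. Then $\epsilon_p=g_p\epsilon g_p^{-1}$ with $g_p\in G(\mathbb Q_p)$, since determinants can be corrected in the centralizer of $\epsilon$. For almost all $p$, the ring $O_p$ is a product of matrix rings over $\Z_p$ containing $\epsilon$, and after conjugating $\epsilon_p$ we may take $g_p=1$.

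Strong approximation gives $g\in G(\mathbb Q)$ with $gg_p^{-1}\in O_p^\times$ for all $p$. Then $g\epsilon g^{-1}$ lies in $O$ and is conjugate to $\epsilon_p$ in each $O_p$. By nilpotence it lifts to a projector defining $M'$.

(3) Choose morphisms in both directions that are mutually inverse modulo 6. The maps $\mathrm{GL}_s(\Z)\to\mathrm{GL}_s(\Z/6)$ are onto, and six times any geometric morphism is rational. So we can adjust the two morphisms to be mutually inverse geometrically. By nilpotence they are isomorphisms.
\end{proof}

\begin{blank}\textbf{Reduced algebras.}
Let $r\geq1$. By \cite[Thm.\ 6.1]{Vi04}, the motive of the quadric $\phi\otimes b=0$ is $[2^r]\cdot F^r_n$ if $n$ is even. If $n$ is odd there is one more summand, a twist of the motive of the quadric $\phi=0$. Moreover $P(F^r_n)=\theta_\nu$, where
\[
\theta_w=\sum_{i<w}\bigl(t^{2^ri}+t^{2^r(n-1-i)-1}\bigr).
\]
The \textit{Tate trace} of a motive modulo 2 is its largest split summand. Our groups become inner over an extension of degree at most 2. So \cite[Thm.\ 4.3]{DQ23} applies: two of our motives are isomorphic modulo 2 if their Tate traces agree over every extension of $k$.
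\end{blank}

\begin{lem}\label{trace}
Let $J$ be reduced with $r\geq1$ and $\phi$ anisotropic, and let $\phi\otimes b$ have Witt index $2^rw$. Then $\M(X)/2$ and $F^r_n/2$ both have Tate trace $\theta_w\cdot\F$.
\end{lem}

\begin{proof}
A variety with no closed point of odd degree has zero Tate trace. So by Springer's theorem the quadric $\phi\otimes b=0$ has Tate trace $[2^r]\theta_w\cdot\F$, and the quadric $\phi=0$ has none. This gives the claim for $F^r_n$.

For $r=1,2$, let $\mathbb G_m$ act with weights $\pm1,\dots,\pm w$ on a hyperbolic basis, and trivially on the anisotropic kernel. The $2w$ basis lines are isolated fixed points of $X$, and contribute $\theta_w$ by the weight count in Prop.\ \ref{BB}. Over the residue field of any other fixed point, either $C$ splits or the kernel becomes isotropic. By Springer's theorem such closed points have even degree.

For $r=3$, the rank $w$ is unchanged by odd degree extensions. If $w=0$, then $X$ has no point of odd degree. If $w=1$, use a maximal split torus. Over any odd degree extension it lies in exactly two minimal parabolic subgroups. They are opposite and contribute $1+t^{15}$.
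\end{proof}

\begin{proof}[Proof of Thm.\ \ref{A}(1) and (2)]
It remains to treat reduced $J$ with $r\geq1$. Put $\mu=t[11]$ if $r=3$. The motives $\M(X)$ and $F^r_n\oplus\mu\cdot R^r$ have the same Poincar\'e polynomial, and both split whenever $\phi$ does. Over other fields their Tate traces agree by Lemma \ref{trace}. So they are isomorphic modulo 2. For $r=1,2$, cancellation gives $F(J)/2\cong F^r_n/2$.

All these motives split over an extension of degree at most 2. For $r=2,3$ the Galois actions are trivial. For $r=1$ the action on $F^1_n$ is trivial: the action on the quadric is nontrivial only in the middle dimension for odd $n$, where $F^1_n$ has no Tate motive. The action on $F(J)$ is trivial by Prop.\ \ref{BB}, since $\CH(\overline X)$ and $\CH(\overline X_0)$ are the same quotient of the Galois module $\CH(\overline V)$. Thus $F(J)$ and $F^r_n$, or the two sides of (2), are split modulo 3, and Lemma \ref{lift}(3) applies.
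\end{proof}

\begin{blank}\label{supports}\textbf{Complete decomposition of $X(J)$.}
Return to the setting of Lemma \ref{operators}, with coefficients modulo 2. Number the basis $1,y,\dots,y^{\nu-1},l_{\nu-1},\dots,l_0$ from $0$ to $n-1$. The codimension $c_j$ of the $j$th vector is the twist of the $j$th Tate motive of $F^r_n$.

An endomorphism $f$ of $\M(X_L)$ preserves $H$ and the grading, so $f^*$ is triangular. Let $\rho_j(f)\in\F$ be its diagonal entries. Each $\rho_j$ is a ring homomorphism. Since $f^*$ is adjoint to the action of the transpose $f^t$, we have
\begin{equation}\label{transpose}
\rho_{n-1-j}(f)=\rho_j(f^t).
\end{equation}

The \textit{support} of a summand with projector $\pi$ is $\{j:\rho_j(\pi)=1\}$. By Thm.\ \ref{A}(1), the nonempty supports in a complete decomposition over $L$ are the classes of $\cP_L$. For $r=0$ this specifies the numbering of the two middle Tate motives.

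A local ring has at most one homomorphism onto $\F$. It follows that, over either $k$ or $L$, the image of $\rho=(\rho_j)$ consists exactly of the functions constant on the support of each indecomposable summand.
\end{blank}

\begin{proof}[Proof of Thm.\ \ref{B}]
We work modulo 2 until the last step. If $e=1$, then $L/k$ is purely transcendental, so it does not change complete decompositions. The claim then follows from $F(J)\cong F^r_n$. If $r=0$ and $\sigma_L$ is hyperbolic, then $\sigma$ is hyperbolic by the main theorem of \cite{Ka10a}. In this case $\cP_L$ consists of singletons and Prop.\ \ref{BB} gives the claim. So we may assume we are in the setting of \ref{supports}.

\textit{Step 1: Supports over $k$ are unions of intervals.}
Let $\Sigma$ be the support of a projector $\pi$ over $k$. By Lemma \ref{operators}(1) and (\ref{transpose}), $\rho(\pi)$ is constant on the part of each $I_i$ below $\nu$, and on the part from $\nu$ upwards. This is enough if $m$ is even. If $m$ is odd, the middle interval is cut into two halves of length $e/2$, and we must show that $\rho_{\nu-1}(\pi)=\rho_\nu(\pi)$.

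For $r=0$, all closed points of $X$ have degree divisible by $e$. Hence so is the rank $|\Sigma|$ of the summand \cite[Lemma 2.21]{Ka13a}, as required.

For $r\geq1$, let $w$ be the Witt index of the hermitian form over $L$. We claim that $e\mid w$. The class $l_i$ is $L$-rational for $i<w$. It is not for $i\geq w$, since then $y^i\times l_i$ would define a Tate summand excluded by Lemma \ref{trace}. If $w>0$, write $l_{w-1}=\sum_{i<e}\gamma_iy^i$ as in Lemma \ref{expand}(2), with homogeneous $\gamma_i$. For $i>0$, the class $\gamma_i$ is a rational multiple of $l_{w-1+i}$, and so is zero. Thus $l_{w-1}$ is rational, and so is its push-forward $y^{n-w}$ on $V$. Prop.\ \ref{powers} proves the claim.

A summand of the motive of an anisotropic quadric contains equally many Tate motives from the two halves of that motive (\cite[\S73]{EKM08}; see also \cite{Vi11}). The anisotropic part of $F^r_n$ is a twist of such a summand. Its Tate motives $w,\dots,\nu-1$ lie in the first half, so the remaining ones $\nu,\dots,n-w-1$ lie in the second. Applying the same fact to its summands gives
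\[
|\Sigma\cap\{w,\dots,\nu-1\}|=|\Sigma\cap\{\nu,\dots,n-w-1\}|.
\]
Modulo $e$ the two sides are $\frac e2\rho_{\nu-1}(\pi)$ and $\frac e2\rho_\nu(\pi)$. This completes Step 1.

\textit{Step 2: There are no further restrictions.}
Let $f$ be an endomorphism over $L$ with $\rho(f)$ constant on each $I_i$. By Lemma \ref{expand}(2), its class is $\sum_{c<e}(y^c\times1)\alpha_c$, with $\alpha_c$ rational of codimension $\dim X-2^rc$. Lemma \ref{operators}(2) gives
\begin{align*}
f^*(y^{ej})&=\sum_cy^c\alpha_c^*(y^{ej})=\alpha_0^*(y^{ej}) && (j\geq0),\\
f^{t*}(y^{ej-1})&=\sum_c\alpha_c^{t*}(y^{ej+c-1})=\alpha_0^{t*}(y^{ej-1}) && (j\geq1).
\end{align*}
By (\ref{transpose}), the functions $\rho(f)$ and $\rho(\alpha_0)$ agree at the first element of every interval. By Step 1 they agree everywhere.

So the image of $\rho$ over $k$ consists of the functions constant on the classes of $\cP$. In other words, the indecomposable summands with nonempty support are indexed by $\cP$. Call them $F_\Sigma$.

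\textit{Step 3: Summands with empty support.}
For $r=0$ there are none, by nilpotence. For $r\geq1$ the twists of $\M(S)$ have empty support. We must show that $F(J)$ has no indecomposable summand $M$ with empty support.

Let $r=1$. Then $M_\Omega$ is a sum of twists of $\M(\Spec(K\otimes\Omega))$, so all coefficients of $P(M)$ are even. On the other hand $X_K$ is a projective bundle over $\SB(A)$, so $F(J)_K\cong u\cdot\M(\SB(D))$, where $u=\sum_iP(B_i)/[e]$. Each term of this sum is a shift of $[e]$ or $[e-1]$, and the shifts are at least $e$ apart. So all coefficients of $u$ are 0 or 1. Hence the lowest coefficient of $P(M)$ is 1, a contradiction. The same parity argument shows that $\M(S)$ is indecomposable, since a proper summand would have Poincar\'e polynomial $[e]$.

Let $r=2$. The \textit{upper motive} of a variety is its indecomposable summand containing $\CH^0$. By \cite[Thm.\ 3.5]{Ka13a}, $M$ is a twist of the upper motive of a variety $Y$ of flags of isotropic ideals. If all their reduced dimensions are even, then $Y(\Omega)\neq\emptyset$, and $M$ has nonempty support. So one dimension is odd. Then $Y$ and $S$ have points over each other's function fields, and $M\cong\M(S)\{i\}$ by \cite[Cor.\ 2.15]{Ka13a}.

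By Lemma \ref{transfer}, $(\mu+t^i)\cdot\M(S)$ is a summand of $\M(X_0)$. Hence a twist of $\M(S)$ is a summand of $\M(V_\Delta)$ or of $\M(X(\Delta))$. We rule this out by showing that every correspondence from $S$ to either variety geometrically kills $[S]$. (For $V_\Delta$, compare \cite[\S4]{Ka13a}.) By Lemma \ref{generate} it is enough to treat $V_\Delta$.

Let $h$ be the hyperplane class on $\overline S=\PP^{d-1}$, and $h_1,h_2$ the Chern roots on $\mathrm{Gr}(2,d)$. Put $c=h_1+h_2$ and $s=h+h_1$. By Lemma \ref{generate}, a rational correspondence is a polynomial in $c$ and $s(s+c)$. Its value on $[S]$ is the coefficient of $h^{d-1}$. As $d$ is a power of 2, we have $s^d=0$ and $c^{d-1}=\sum_ih_1^ih_2^{d-1-i}=0$. For $j<d$, the coefficient of $h^{d-1}$ in $s^j(s+c)^j$ is
\[
\binom{j}{d-1-j}c^{2j-d+1}.
\]
The binary digits of $j$ and $d-1-j$ are complementary, so the binomial coefficient is even unless $j=d-1$. In that case the expression is $c^{d-1}=0$. This proves the theorem modulo 2.

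\textit{Step 4: Integer coefficients.}
The motive of $X$ splits over a separable extension of 2-power degree. So for any summand of $F(J)$ and any odd $p$, the ring $O_p$ contains all graded equivariant endomorphisms. Every character of a summand modulo 2 therefore also occurs modulo $p$. Lemma \ref{lift}(2) now lifts the $F_\Sigma$ one at a time.
\end{proof}

\begin{prop}
If $e\geq2$ in Thm.\ \ref{B}, then
\begin{equation}\label{poincare}
P(F_\Sigma)=\sum_{I_i\subset\Sigma}P(B_i).
\end{equation}
\end{prop}

\begin{proof}
For $r=0$ both sides equal $\sum_{j\in\Sigma}t^{c_j}$. For $r=1,2$, let $E$ be the function field of the variety of isotropic ideals of reduced dimension $s=d\lfloor m/2\rfloor$. The index of $A_E$ is $\gcd(s,d)=d$ \cite{MPW}, and $X_E$ is an isotropic model. We may choose $\Omega$ to contain $E(V)$.

Over $E$ we have $F(J)/2\cong\bigoplus_iB_i/2$, with $m$ nonzero terms. By Steps 1 and 3 over $E$, each term is indecomposable and its support is one interval. For $B_i$ this interval is $I_i$, because $B_i$ contains $\F\{c_{ei}\}$ over $\Omega$. Hence $F_\Sigma/2$ becomes the sum of the $B_i/2$ with $I_i\subset\Sigma$.
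\end{proof}

\begin{ex}
If $m=1$ there is one interval and $\mu=0$, so $\M(X)/2$ is indecomposable. Suppose instead that $m\geq2$, and that over $L$ the form $\phi\otimes b$ is similar to an anisotropic Pfister form. By Rost's decomposition, $\cP_L$ consists of the pairs $\{j,j+\nu\}$. So $F(J)$ has exactly $m/2$ indecomposable summands. For $n=8$ and $e=2$, their supports are $\{0,1,4,5\}$ and $\{2,3,6,7\}$.
\end{ex}

\begin{blank}\textbf{Unitary algebras of arbitrary index.}
Let $r=1$ and let $K$ be a field. For a prime $p$, let $D_p$ be the $p$-primary component of $D$ and let $q=\deg D_p$. Let $S_p$ be $\SB(D_p)$ viewed over $k$. For odd $p$, write $\M(\Spec K)/p=\mathbb F_p\oplus\chi$.
\end{blank}

\begin{thm}\label{unitary}
\begin{enumerate}
\item For $p=2$, the complete decomposition of $\M(X)/2$ is that of Thm.\ \ref{B}, with $(D,e,m)$ replaced by $(D_2,q,n/q)$. Here $T(F_\Sigma)=\sum_{j\in\Sigma}t^{c_j}$ and $T(\M(S_2))=0$.
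\item For odd $p$, there is an indecomposable motive $U$ with character $\bigl([q],\frac{1+t^q}{1+t}\bigr)$ such that $\M(X)/p\cong u_+\cdot U\oplus u_-\cdot(U\otimes\chi)$, where
\[
u_\pm=\frac12\left(\frac{[n][n-1]}{[q]}\pm\frac{(1+t)\,\theta_\nu}{1+t^q}\right).
\]
\item A choice of a partial sum of these decompositions for every $p$ comes from an integral summand of $\M(X)$ if and only if all the partial sums have the same character.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Take a finite Galois extension of $k$ which contains $K$ and splits $A$. Over the fixed field of a Sylow 2-subgroup, $A$ is equivalent to $D_2$, which is still a division algebra. Apply Thm.\ \ref{B} there, and use Lemma \ref{lift}(1) over $k$ and over $L$. The traces can be read off over $\Omega$, where each summand is a sum of twists of $\F$ and of $\M(\Spec(K\otimes\Omega))$.

(2) We work modulo $p$. Over $K$, the motive of $X$ is a sum of twists of $W=\M(\SB(D_p))$. Since $\M(X)$ is a summand of $\M(X)\otimes\M(\Spec K)$, its indecomposable summands are twists of summands of $\M(S_p)$. Now $\M(S_p)_K\cong W\oplus W$, because $\SB(D_p)$ and $\SB(D_p^{op})$ have isomorphic upper motives.

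The upper motive $U$ of $X$ has rank one in degree 0, so $U_K\cong W$. Therefore
\[
\M(S_p)\cong U\otimes\M(\Spec K)=U\oplus(U\otimes\chi).
\]
This gives a decomposition of the stated shape, with $u_++u_-=[n][n-1]/[q]$.

The same argument decomposes the motive of $R_{K/k}\SB(D_p)$ as $\bigoplus_{i<q}U_i\{i\}$, where each $U_i$ is $U$ or $U\otimes\chi$. The $K$-rational classes of codimension $i$ form the line $\CH^0(\overline U_i)$. By the projective bundle formula this line is spanned by $(h_1+h_2)^i$, which is fixed by $\iota$. So every $U_i$ is $U$. As $\iota$ interchanges $h_1$ and $h_2$, taking traces gives $[q]\,T(U)=\sum_{i<q}t^{2i}$. This determines $T(U)$.

Finally, Thm.\ \ref{A}(1) over $L$ gives $T(\M(X))=\theta_\nu$. Hence $(u_+-u_-)T(U)=\theta_\nu$, and the formula follows.

(3) This is Lemma \ref{lift}(2).
\end{proof}

\begin{blank}\textbf{Albert division algebras.}
Here the decompositions at the primes 2 and 3 have to be matched.
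\end{blank}

\begin{proof}[Proof of Thm.\ \ref{A}(3)]
Put $\kappa=1+t^4+t^8$. Apply Thm.\ \ref{A}(2) to the reduced model, and Lemma \ref{lift}(1) to a cubic reducing field. This gives
\[
\M(X)/2\cong\bigl(F^3_3\oplus(t^4+t^8)\cdot R^3\bigr)\ \oplus\ \bigoplus_{i=1}^3t^i\kappa\cdot R^3.
\]

After an extension of degree at most 2 which splits $\phi$, the group $\mathrm{Aut}(J)$ splits over the function field of $X$. Then by \cite[Thm.\ 5.17]{PSZ08}, $\M(X)/3$ is a sum of twists of one indecomposable motive $\mathcal R$, with $P(\mathcal R)$ equal to $1$ or $\kappa$. The first value is excluded, because closed points of $X$ have degree divisible by 3. By Lemma \ref{lift}(1), over $k$ we have
\[
\M(X)/3\cong[8]\cdot\mathcal R=(1+t^7)\cdot\mathcal R\ \oplus\ \bigoplus_{i=1}^3t^i(1+t^3)\cdot\mathcal R.
\]

The four terms of the two displays have the same Poincar\'e polynomials, in order. The Galois action is trivial and $J$ splits over an extension of degree dividing 6, so $\M(X)/p$ is split for $p\geq5$. By Lemma \ref{lift}(2) the four terms lift to an integral decomposition. By Lemma \ref{lift}(3) the last three are twists of a single motive $R$.

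Suppose $\phi$ is anisotropic, so that $R^3/2$ is indecomposable. Reducing modulo 3 shows that a proper nonzero summand of $F$ or $R$ has Poincar\'e polynomial $t^j\kappa$. No two exponents in $t^j\kappa$ differ by 3, so modulo 2 this summand contains no twist of $R^3$. It would then be a rank 3 summand of $F^3_3/2$, which has rank 2. Hence $F$ and $R$ are indecomposable.
\end{proof}

If $\phi$ is hyperbolic, the same lifting gives eight twists of one indecomposable integral motive of rank 3, as in \cite{NSZ09}.

\end{document}
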